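\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}^n_\theta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Capillary hypersurfaces of prescribed curvature]{A short existence proof for convex capillary hypersurfaces of prescribed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Mei, Wang and Weng on strictly convex capillary hypersurfaces with prescribed even $k$-th Weingarten curvature. One maximum principle argument, with no barrier and no $C^0$ estimate, bounds the principal radii explicitly. The same bound gives the uniqueness and nondegeneracy needed to start a continuation argument. This proves the theorem for every acute contact angle. The original statement also includes the right angle. There we show that it is false as stated, and we prove it under a sign condition on the boundary.
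\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and motivation}
Let $\R^{n+1}_+=\{x_{n+1}>0\}$, and let $E=(0,\dots,0,1)$. Consider a smooth compact embedded hypersurface $\Sigma$ with interior in $\R^{n+1}_+$, boundary in $\p\R^{n+1}_+$ and outward unit normal $\nu$. It is \emph{capillary} with contact angle $\theta$ if $\langle\nu,E\rangle=\cos\theta$ on $\p\Sigma$. It is \emph{strictly convex} if it encloses a convex body together with $\p\R^{n+1}_+$ and its principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ are positive. The Gauss map of such a hypersurface is a diffeomorphism onto the cap
\[
\St=\{x\in\mathbb S^n : x_{n+1}\ge\cos\theta\}.
\]
In \cite{MWW} the data are placed on the translate $\mathcal C_\theta=\St-\cos\theta\,E$; we identify the two caps. A function on $\St$ is \emph{capillary even}, or simply \emph{even}, if it is invariant under $x\mapsto\widehat x=(-x_1,\dots,-x_n,x_{n+1})$. Write $\sigma_k$ for the $k$-th elementary symmetric function.

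\medskip
\noindent\textbf{Problem.} \emph{Given $1\le k\le n-1$ and a positive $f\in C^\infty(\St)$, find a strictly convex capillary hypersurface with contact angle $\theta$ on which}
\begin{equation}\label{cur}
\sigma_k(\kappa)=f(\nu).
\end{equation}

For closed hypersurfaces, Guan--Guan \cite{GG} solved \eqref{cur} under a symmetry assumption on $f$. The capillary problem with $k=n$ was studied by Mei--Wang--Weng in \cite{MWW-Min}. For $k<n$, the same authors state in \cite[Theorem 1.1]{MWW} that the Problem is solvable whenever $f$ is even and $\theta\in(0,\frac\pi2]$. For subsequent work on the $L_p$ version, see Mei--Wang--Weng \cite{MWW-Lp}, Hu--Ivaki \cite{HI} and Hu--Hu--Yang \cite{HHY}. The related capillary Christoffel--Minkowski problem was treated by Hu--Ivaki--Scheuer \cite{HIS}, whose technique is the closest to ours.

\subsection{Main results}
Let $\mu$ denote the outward unit conormal of $\p\St$.

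\begin{thm}\label{main}
Let $1\le k\le n-1$, and let $f\in C^\infty(\St)$ be positive and even. Suppose that
\begin{enumerate}
\item[(a)] $\theta\in(0,\frac\pi2)$, or
\item[(b)] $\theta=\frac\pi2$ and $\n_\mu f\ge0$ on $\p\St$.
\end{enumerate}
Then Eq.~\eqref{cur} is solved by a smooth strictly convex capillary hypersurface with contact angle $\theta$.
\end{thm}

The only difference from \cite[Theorem 1.1]{MWW} is the sign condition in (b). The second order estimates of \cite{MWW} assume $\theta<\frac\pi2$, and the right angle is referred there to the closed case by reflection. But the reflection of $f$ across the equator is $C^1$ only if $\n_\mu f=0$, a case contained in (b). Some restriction at this angle is unavoidable.

\begin{thm}\label{counter}
Let $\theta=\frac\pi2$ and $1\le k\le n-1$. For the positive, smooth, even function
\[
f(x)=n-k+n2^k x_{n+1},
\]
no strictly convex capillary hypersurface, even or not, satisfies Eq.~\eqref{cur}.
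\end{thm}

\subsection{Outline of the proof}
Let $\n$ be the connection of the round metric. We identify symmetric bilinear forms with endomorphisms and put
\begin{equation}\label{defF}
A[h]=\n^2h+hI,\qquad
F(A)=\left(\binom nk\frac{\sigma_n(A)}{\sigma_{n-k}(A)}\right)^{1/k},\qquad
\vp=\left(\binom nk\frac1f\right)^{1/k}.
\end{equation}
A function $h$ is \emph{admissible} if $A[h]>0$. Since $\sigma_{n-k}(A)/\sigma_n(A)=\sigma_k(A^{-1})$, the Problem asks for an admissible support function $h$ with
\begin{align}
F(A[h])&=\vp &&\text{in }\St,\label{pde}\\
\n_\mu h&=\cot\theta\,h &&\text{on }\p\St.\label{robin}
\end{align}

The proof in \cite{MWW} obtains $|\n^2h|\le C(1+\|h\|_{C^0})$ from a gradient estimate and two barriers of Lions--Trudinger--Urbas type. It closes this estimate with an inner radius bound and a capillary version of a lemma of Chou--Wang, which rests on John's theorem. It then applies the degree theory of \cite{LLN}, computing the degree from an Alexandrov-type theorem and a description of the kernel of $\Delta+n$.

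We replace all of these estimates and rigidity results by one inequality, Lemma~\ref{key}. For $\theta<\frac\pi2$ it gives
\begin{equation}\label{explicit}
A[h]\le MI,\qquad
M=\max\Big\{\max_{\St}\big(\vp+|\n^2\vp|\big),\ \max_{\p\St}\big(\vp+\tan\theta\,\n_\mu\vp\big)\Big\}.
\end{equation}
As $M$ does not involve $h$, the $C^0$ and $C^1$ bounds follow by integration. As \eqref{explicit} is sharp for constant $\vp$, it also shows that the spherical cap is the only even solution for $\vp=1$. Applied to the linearized equation, it shows that this solution is nondegenerate. A parity argument then yields existence. Apart from textbook material, the only result we quote is the $C^{2,\alpha}$ estimate for uniformly elliptic concave equations \cite{LT}, which \cite{MWW} uses as well.

The interior half of Lemma~\ref{key} is a form of the computation of Guan--Guan \cite{GG}. The boundary identity \eqref{third}, and the idea of combining it with the normal derivative of the equation, appear in Hu--Ivaki--Scheuer \cite[Section 3]{HIS}, where they are applied to the smallest radius for the equation $\sigma_k(A)=\phi$. That paper also has short $C^2$ estimates for its equation, and suggests that such arguments may streamline related problems. What we add is the sharp bound for the largest radius and its threefold use described above. Theorem~\ref{counter} is motivated by the rotational hypersurfaces of linear prescribed mean curvature classified by Bueno--Ortiz \cite{BO}, some of which are graphs over a ball and asymptotic to a cylinder.

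\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec2} collects standard facts. Section~\ref{sec3} contains the key lemma and the a priori estimates. Theorems~\ref{main} and \ref{counter} are proved in Sections~\ref{sec4} and \ref{sec5}, independently of each other.

\section{Preliminaries}\label{sec2}
Throughout, $\theta\in(0,\frac\pi2]$, and $\gamma\in(0,1)$ is fixed. Indices refer to an orthonormal frame, those after a comma denote covariant derivatives, and $|A|$ is the operator norm.

\subsection{The curvature function}
On positive definite matrices, $F$ is smooth and invariant under orthogonal conjugation, so $F^{ij}=\p F/\p A_{ij}$ is diagonal whenever $A$ is. Moreover (see, e.g., \cite[Chapter XV, Section 4]{L}),
\begin{equation}\label{struct}
(F^{ij})>0,\qquad F\text{ is concave},\qquad F(\lambda I)=\lambda.
\end{equation}
The linear function $\frac1n\tr$ has the same properties on all symmetric matrices.

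We use elliptic regularity in the following form.

\begin{prop}\label{reg}
Let $\vp$ be smooth, and let $h\in C^{2,\gamma}(\St)$ be an admissible solution of \eqref{pde}--\eqref{robin}. Then $h\in C^\infty(\St)$. If $\|h\|_{C^2}\le K$ and $A[h]\ge K^{-1}I$, then $\|h\|_{C^3}\le C(n,k,\theta,K,\|\vp\|_{C^3})$.
\end{prop}

Indeed, under these bounds the equation is concave and uniformly elliptic, and the boundary condition is linear and oblique. So Lieberman--Trudinger \cite[Theorem 1.1]{LT} gives a $C^{2,\alpha}$ bound for some $\alpha>0$. The rest is linear Schauder theory \cite[Section 6.7]{GT}.

\subsection{Support functions}
Let $h\in C^\infty(\St)$ and $A=A[h]$. By the Ricci identities on the unit sphere, $A_{ij,l}$ is symmetric in all three indices, and
\begin{equation}\label{comm}
A_{ii,11}=A_{11,ii}-(A_{11}-A_{ii})\qquad\text{for each }i.
\end{equation}
The next two lemmas are essentially known (cf.\ \cite[Sections 2 and 3]{HIS}); we include their proofs.

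\begin{lem}\label{bdry}
If $h$ satisfies \eqref{robin}, then $\mu$ is an eigenvector of $A$ along $\p\St$, and every unit vector $\tau$ tangent to $\p\St$ satisfies
\begin{equation}\label{third}
A_{\tau\tau,\mu}=\cot\theta\,(A_{\mu\mu}-A_{\tau\tau}).
\end{equation}
\end{lem}

\begin{proof}
Extend $\tau$ as the velocity of a geodesic of $\p\St$, so that $\n_\tau\mu=\cot\theta\,\tau$ and $\n_\tau\tau=-\cot\theta\,\mu$. Differentiating \eqref{robin} along this curve gives $A_{\tau\mu}=0$. Differentiating once more gives $A_{\tau\mu,\tau}-\cot\theta\,A_{\mu\mu}+\cot\theta\,A_{\tau\tau}=0$. This is \eqref{third}, by the symmetry of $\n A$.
\end{proof}

\begin{lem}\label{geom}
Let $h$ satisfy \eqref{robin}, and define $X:\St\to\R^{n+1}$ by $X(x)=\n h(x)+h(x)x$.
\begin{enumerate}
\item If $h$ is even, then $(h^2+|\n h|^2)^{1/2}=|X|\le\pi\max|A|$.
\item If $A>0$, then $X$ parametrizes a strictly convex capillary hypersurface with contact angle $\theta$. Its normal at $X(x)$ is $x$, and its principal curvatures are the eigenvalues of $A^{-1}$.
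\end{enumerate}
\end{lem}

\begin{proof}
We have $dX=A$. On $\p\St$ we have $E=\cos\theta\,x-\sin\theta\,\mu$, so \eqref{robin} says exactly that $X_{n+1}=0$ there.

(1) The image of $X$ has diameter at most $\pi\max|A|$. For $y\in\p\St$, it contains both $X(y)$ and $X(\widehat y)=\widehat{X(y)}=-X(y)$. The bound follows.

(2) The map $X$ is an immersion with normal $x$ and Weingarten map $A^{-1}$. Along a unit speed geodesic $c$ in $\St$ with $c(0)=y$,
\[
\frac{d}{ds}\langle X(c(s)),y\rangle=-\sin s\;A(c',c')<0\qquad(0<s<\pi).
\]
Taking $y=E$ shows that $X_{n+1}>0$ in the interior. Since $\St$ is geodesically convex, we also get $\langle X(x),y\rangle<\langle X(y),y\rangle$ for all $x\ne y$. Thus $X$ is an embedding, and its image $\Sigma$ lies on the boundary of its convex hull $\widehat\Sigma$. The interior of $\Sigma$ is open and closed in the connected set $\p\widehat\Sigma\cap\R^{n+1}_+$, so the two coincide. Finally, $\langle\nu,E\rangle=x_{n+1}=\cos\theta$ on the boundary.
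\end{proof}

The support function of the unit capillary cap is $\ell=1-\cos\theta\,x_{n+1}$. It is positive and even, it satisfies \eqref{robin}, and $A[\ell]=I$.

\section{A priori estimates}\label{sec3}
The estimates are expressed through a constant $M$ such that
\begin{equation}\label{M}
\vp I-\n^2\vp\le MI\quad\text{in }\St,\qquad
\n_\mu\vp\le\cot\theta\,(M-\vp)\quad\text{on }\p\St.
\end{equation}
Under either hypothesis of Theorem~\ref{main}, every sufficiently large $M$ satisfies \eqref{M}. In case (a) this is because $\cot\theta>0$, and in case (b) because $\n_\mu\vp\le0$.

\begin{thm}\label{est}
Let $\vp$ be smooth and positive and satisfy \eqref{M}. Then every even admissible solution $h\in C^{2,\gamma}(\St)$ of \eqref{pde}--\eqref{robin} satisfies
\[
A[h]\ge C^{-1}I,\qquad\|h\|_{C^3}\le C,
\]
where $C$ depends only on $n,k,\theta,M,\min\vp$ and $\|\vp\|_{C^3}$.
\end{thm}

The following lemma is the main step. It requires no symmetry.

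\begin{lem}\label{key}
Let $h\in C^\infty(\St)$ be an admissible solution of \eqref{pde}--\eqref{robin}, and let $M$ satisfy \eqref{M}. Then $A[h]\le MI$. The same holds, without admissibility, if $F$ is replaced by $\frac1n\tr$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the maximum over $\St$ of the largest eigenvalue of $A=A[h]$, attained at $x_0$. Choose an orthonormal eigenbasis $e_1,\dots,e_n$ at $x_0$ with $A_{11}=\Lambda$. If $x_0\in\p\St$, Lemma~\ref{bdry} allows us to take $\mu$ as one of the $e_i$. By \eqref{struct}, at $x_0$,
\begin{equation}\label{conc}
\sum_iF^{ii}(\Lambda-A_{ii})\ge F(\Lambda I)-F(A)=\Lambda-\vp.
\end{equation}
Let $v$ be a tangent vector at $x_0$, with $\langle v,\mu\rangle<0$ if $x_0\in\p\St$. Parallel transport of $e_1$ along the geodesic with initial velocity $v$ gives, for small $s\ge0$,
\begin{equation}\label{taylor}
\Lambda\ge A(e_1,e_1)(s)=\Lambda+sA_{11,v}+\tfrac12s^2A_{11,vv}+O(s^3).
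\end{equation}
Hence $A_{11,v}\le0$ for all such $v$. This leaves two cases.

\medskip
\noindent\textbf{Case 1.} \emph{$A_{11,i}=0$ for all $i$.} By \eqref{taylor}, the quadratic form $v\mapsto A_{11,vv}$ is nonpositive on an open half-space, and therefore everywhere. Differentiate \eqref{pde} twice, and use concavity, \eqref{comm} and \eqref{conc}:
\[
\vp_{11}\le\sum_iF^{ii}A_{ii,11}
=\sum_iF^{ii}A_{11,ii}-\sum_iF^{ii}(\Lambda-A_{ii})\le\vp-\Lambda.
\]
Thus $\Lambda\le\vp-\vp_{11}\le M$.

\medskip
\noindent\textbf{Case 2.} \emph{$x_0\in\p\St$ and $A_{11,\mu}>0$.} If $e_1$ were tangent to $\p\St$, then \eqref{third} would give $A_{11,\mu}=\cot\theta\,(A_{\mu\mu}-\Lambda)\le0$. So $e_1=\mu$. Differentiate \eqref{pde} once, and use \eqref{third} and \eqref{conc}:
\[
\n_\mu\vp=F^{11}A_{11,\mu}+\cot\theta\sum_{i\ge2}F^{ii}(\Lambda-A_{ii})>\cot\theta\,(\Lambda-\vp).
\]
With \eqref{M} this yields $\cot\theta\,(M-\Lambda)>0$. Hence this case occurs only for $\theta<\frac\pi2$, and then $\Lambda<M$.
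\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{est}}]
By Proposition~\ref{reg}, $h$ is smooth. By Lemma~\ref{key}, the eigenvalues $\kappa_i$ of $A[h]^{-1}$ are at least $1/M$. Consequently, for each $i$,
\[
\kappa_iM^{1-k}\le\sigma_k(\kappa)=\binom nk\vp^{-k},
\]
which bounds $A[h]$ from below. Lemma~\ref{geom}(1) gives $|h|,|\n h|\le\pi M$, and so $|\n^2h|\le(1+\pi)M$. Proposition~\ref{reg} now gives the $C^3$ bound.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec4}
We use a standard continuation principle. It is a form of Smale's degree modulo two \cite{S}, and we recall its proof by finite-dimensional reduction (cf.\ \cite{ET}).

\begin{lem}\label{cont}
Let $\mathcal X,\mathcal Y$ be Banach spaces and let $U\subset\mathcal X$ be open. Let $G:U\times[0,1]\to\mathcal Y$ be smooth, with $D_hG$ everywhere Fredholm of index zero. Suppose that $Z=G^{-1}(0)$ is compact, that $G(\cdot,0)$ has exactly one zero, and that $D_hG$ is invertible there. Then $G(\cdot,1)$ has a zero.
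\end{lem}

\begin{proof}
Suppose not. Since $Z$ is compact and surjectivity is an open condition, there are a finite-dimensional subspace $V\subset\mathcal Y$ and an open neighbourhood $N$ of $Z$ in $U\times[0,1)$ on which $\operatorname{Im}D_hG+V=\mathcal Y$. After shrinking $N$, we may assume that $G$ maps $N\cap\{t=0\}$ diffeomorphically onto a neighbourhood of $0$. By the implicit function theorem, $N\cap G^{-1}(V)$ is a manifold of dimension $\dim V+1$, whose boundary is its slice $t=0$.

Let $W$ be a relatively compact open neighbourhood of $Z$ in this manifold. By Sard's theorem, $G:W\to V$ has regular values $y$ arbitrarily close to $0$. For small $y$ we have $y\notin G(\overline W\setminus W)$ and $y\in G(W\cap\{t=0\})$. Then $W\cap G^{-1}(y)$ is a compact one-dimensional manifold with exactly one boundary point, which is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
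Let $\mathcal X$ be the space of even functions in $C^{2,\gamma}(\St)$ satisfying \eqref{robin}, and let $U\subset\mathcal X$ be the open set of admissible ones. Let $\mathcal Y$ be the space of even functions in $C^{0,\gamma}(\St)$. With $\vp$ as in \eqref{defF}, set
\[
G(h,t)=F(A[h])-\vp_t,\qquad\vp_t=1-t+t\vp.
\]
This map is smooth. We check the other hypotheses of Lemma~\ref{cont}.

\smallskip
\emph{Fredholm property.} The derivative $D_hG$ is the elliptic operator $Lv=\sum F^{ij}A[v]_{ij}$. The substitution $v=\ell e^{-x_{n+1}}u$ turns \eqref{robin} into $\n_\mu u+\sin\theta\,u=0$. For a large constant $c$, it turns $L-c$ into an operator with negative zeroth order coefficient. This linear oblique problem is uniquely solvable in $C^{2,\gamma}$ for data in $C^{0,\gamma}$ \cite[Theorem 6.31]{GT}, and by uniqueness even data have even solutions. So $L-c:\mathcal X\to\mathcal Y$ is invertible, and its compact perturbation $L$ has index zero.

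\smallskip
\emph{Compactness.} Choose $M\ge1$ satisfying \eqref{M} for $\vp$. It also satisfies \eqref{M} for the constant function $1$, and hence for every $\vp_t$. By Theorem~\ref{est} and the Arzel\`a--Ascoli theorem, $Z$ is a compact subset of $U\times[0,1]$.

\smallskip
\emph{Uniqueness at $t=0$.} Clearly $G(\ell,0)=0$. If $G(h,0)=0$, then $h$ is smooth, and Lemma~\ref{key} with $\vp=M=1$ gives $A[h]\le I$. Since $F(A[h])=F(I)$ and $(F^{ij})>0$, this forces $A[h]=I$. Thus $A[h-\ell]=0$, and $h=\ell$ by Lemma~\ref{geom}(1).

\smallskip
\emph{Nondegeneracy at $t=0$.} At $h=\ell$ we have $Lv=\frac1n\tr A[v]$. If $v\in\mathcal X$ and $Lv=0$, then $v$ is smooth by linear theory, and Lemma~\ref{key} for $\frac1n\tr$, with $\vp=M=0$, gives $A[v]\le0$. Being trace-free, $A[v]$ vanishes, and $v=0$ by Lemma~\ref{geom}(1). As its index is zero, $L$ is invertible.

\smallskip
Lemma~\ref{cont} now provides an admissible solution of \eqref{pde}--\eqref{robin}, which is smooth by Proposition~\ref{reg}. By Lemma~\ref{geom}(2), it is the support function of a strictly convex capillary hypersurface satisfying \eqref{cur}.
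\end{proof}

\section{Counterexample}\label{sec5}
In this section $\theta=\frac\pi2$. We first show that a solution would be rotationally symmetric, by a version of Alexandrov's reflection argument for support functions. We then rule out rotational solutions.

\begin{proof}[\textbf{Proof of Theorem~\ref{counter}}]
Suppose that $\Sigma$ is a solution. Its support function $h(x)=\langle\nu^{-1}(x),x\rangle$ is smooth and admissible on the closed upper hemisphere, and it solves \eqref{pde} with $\n_\mu h=0$. After a horizontal translation of $\Sigma$, we may assume $\n h(E)=0$.

\medskip
\noindent\textbf{Step 1.} \emph{$h$ depends only on $x_{n+1}$.}
Extend $h$ to $\mathbb S^n$ by reflection across the equator. Since $\n_\mu h=0$, the extension is $C^2$. It is admissible, and $F(A[h])$ depends only on $|x_{n+1}|$.

Fix a horizontal unit vector $\omega$, let $R$ be the reflection in $\omega^\perp$, and put $w=h-h\circ R$ and $x_\omega=\langle x,\omega\rangle$. Both $w$ and $x_\omega$ solve the linear equation
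\[
\sum a^{ij}A[u]_{ij}=0,\qquad a^{ij}=\int_0^1F^{ij}\big(sA[h]+(1-s)A[h\circ R]\big)\,ds,
\]
whose coefficient matrix is continuous and positive definite. Both vanish on the boundary of the hemisphere $D=\{x_\omega>0\}$, so $c=\sup_Dw/x_\omega$ is finite. In $D$, the function $u=cx_\omega-w$ satisfies
\[
u\ge0,\qquad\sum a^{ij}u_{ij}=-u\sum a^{ii}\le0.
\]
If $u\not\equiv0$, the strong maximum principle and Hopf's lemma give $u\ge\varepsilon x_\omega$ in $D$ for some $\varepsilon>0$, contradicting the definition of $c$. Hence $w=cx_\omega$ in $\overline D$, and $\n w(E)=0$ forces $c=0$. So $h=h\circ R$ for every $\omega$, which proves the claim.

\medskip
\noindent\textbf{Step 2.} \emph{There is no rotational solution.}
Write $h=h(\psi)$, where $x_{n+1}=\cos\psi$ and $0\le\psi\le\frac\pi2$. The distance to the axis is $r=h\sin\psi+h'\cos\psi$. The principal curvatures are $q=(h''+h)^{-1}$ and, with multiplicity $n-1$, $p=(h+h'\cot\psi)^{-1}$. They are continuous and positive on $[0,\frac\pi2]$, they agree at $\psi=0$, and
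\[
r=\frac{\sin\psi}{p},\qquad r'=\frac{\cos\psi}{q},\qquad
\sigma_k(\kappa)=\frac1k\binom{n-1}{k-1}\big((n-k)p^k+kp^{k-1}q\big).
\]
After a dilation of $\Sigma$, Eq.~\eqref{cur} therefore reads
\begin{equation}\label{ode}
(n-k)(p^k-1)+kp^{k-1}q=n2^k\cos\psi.
\end{equation}
Consider
\[
g=r^2+\cos\psi,\qquad g'=\sin\psi\left(\frac{2\cos\psi}{pq}-1\right).
\]
At $\psi=0$ we have $g=1$, and \eqref{ode} gives $p=q>2$. So $g<1$ for small $\psi>0$. At $\psi=\frac\pi2$, \eqref{ode} gives $p<1$, so $g>1$. Let $\psi_0\in(0,\frac\pi2)$ be the first positive angle at which $g=1$, and put $t=\cos\psi_0\in(0,1)$. At $\psi_0$, the relations $g=1$ and $g'\ge0$ say that
\[
p^2=\frac{1-t^2}{1-t}=1+t,\qquad pq\le2t.
\]
In particular $1\le p\le1+t$ and $q\le2t$. Since $(1+t)^k-1\le(2^k-1)t$ by convexity, \eqref{ode} yields
\[
n2^kt\le(n-k)(2^k-1)t+k2^kt=n2^kt-(n-k)t.
\]
This is impossible because $k<n$.
\end{proof}

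\end{document}
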